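# Universal divergence of non-Markovianity in the weakly coupled spin-boson model

Claude

*Autonomous unpublished manuscript*

## Abstract

A qubit decaying weakly into the vacuum is a standard example of a Markovian quantum process. We show that the exact rotating-wave dynamics is never CP-divisible at small coupling when the spectral density is smooth and has a power-law threshold, $J(\omega)\propto\omega^s$. For $s>0$, the Rivas-Huelga-Plenio (RHP) measure diverges as $\pi\omega_0/\gamma_0$, where $\omega_0$ is the transition frequency and $\gamma_0$ the golden-rule rate. The constant $\pi$ does not depend on the bath. The law holds outside an exponentially thin set of couplings, which surrounds a sequence where the dynamical map is singular and the measure is infinite. For $-1<s\le0$ the same expression is an asymptotic lower bound. For $s>0$ we also find the asymptotics of the Breuer-Laine-Piilo (BLP) measure, which tends to zero.

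## 1 Introduction

Memory in an open quantum system is commonly quantified by the failure of CP-divisibility, through the RHP measure [2], or by revivals of the trace distance, through the BLP measure [3]. The lecture notes [1] develop both and apply them to the spin-boson model in the rotating wave approximation. They reach two conclusions: the measures vanish together, and for a Lorentzian spectral density both vanish at weak coupling. The second agrees with the Born-Markov picture [4].

A Lorentzian extends to arbitrarily negative frequencies, however. Khalfin showed that exponential decay cannot persist when the energy is bounded below [5]. The exponential typically gives way to a power law, and the two terms interfere [6,7]. This interference produces peaks in the instantaneous energy [8] and a backflow of probability [9]. The closest work to ours is that of Davidovic [10], who relates the Khalfin effect to the loss of invertibility of a resummed weak-coupling map of the spin-boson model. A different anomaly, a BLP measure that is non-analytic at zero coupling, was found in [11] for the model with counter-rotating terms.

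The interference mechanism is therefore known. To our knowledge, the total non-Markovianity it produces has not been determined. We compute it from the exact dynamics, including all times $0\le t<\infty$, and find

$$\mathcal N_{\rm RHP}\sim\pi\,\frac{\omega_0}{\gamma_0}\to\infty,\qquad \mathcal N_{\rm BLP}\to0 .$$

Thus the weak-coupling conclusion of [1] is reversed for baths with a threshold, and the two measures move in opposite directions. Our results concern zero temperature and the rotating wave approximation throughout.

Section 2 introduces the model and its weak-coupling propagator. Sections 3 and 4 evaluate the two measures, and Section 5 treats Ohmic and Lorentzian baths. The estimates on the propagator are proved in the appendices.

## 2 The spin-boson model

### 2.1 Dynamical map and non-Markovianity measures

Consider a qubit of frequency $\omega_0>0$ and a bosonic bath in its vacuum state. The spectral density is $\varepsilon J(\omega)$, where $\varepsilon>0$ is the squared coupling. The map $\Phi_t$ acts by $\rho_{11}\mapsto|G|^2\rho_{11}$ and $\rho_{10}\mapsto G\rho_{10}$, where [1,4]

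$$\dot G(t)=-\varepsilon\int_0^t f(u)G(t-u)\,du,\qquad G(0)=1,\qquad f(t)=\int J(\omega)e^{-i(\omega-\omega_0)t}d\omega. \tag{1}$$

It is invertible exactly when $G(t)\neq0$, and its decay rate is $\gamma(t)=-\frac{d}{dt}\log|G|^2$.

Write $V[F]=\int\max(\dot F,0)\,dt$ for the total increase of a function $F$. The formulas of [1, Sec. 5] give

$$\mathcal N_{\rm RHP}=V\big[\log|G|^2\big],\qquad \mathcal N_{\rm BLP}=\max_{\alpha_1,\alpha_2}V\big[\varphi(|G|)\big],\qquad \varphi(y)=y\sqrt{\alpha_1y^2+\alpha_2}. \tag{2}$$

Here $\alpha_1=(\rho^1_{11}-\rho^2_{11})^2$ and $\alpha_2=|\rho^1_{10}-\rho^2_{10}|^2$ describe the pair of initial states, and they range over $\alpha_i\ge0$, $\alpha_1+\alpha_2\le1$. The first integral runs over times with $G\ne0$.

**Definition 1 (Threshold exponent).** A spectral density $J\ge0$ has threshold exponent $s>-1$ if:

1. $J(\omega)=0$ for $\omega\le0$.
2. $J(\omega)=\omega^sh(\omega)$ for $\omega>0$, with $h\in C^\infty[0,\infty)$, $h(0)>0$ and $h(\omega_0)>0$.
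3. $J$ and all its derivatives are integrable on $[1,\infty)$.

This includes sub-Ohmic, Ohmic and super-Ohmic baths with exponential, Gaussian or smooth compactly supported cutoffs. Analyticity is not required.

We keep $J$ and $\omega_0$ fixed, let $\varepsilon\to0$, and set

$$\gamma_0=2\pi\varepsilon J(\omega_0),\qquad L=\log(1/\varepsilon),\qquad \beta_0=\frac{h(0)\,s!}{\omega_0^2}\,e^{-i\pi(s+1)/2}.$$

Here $s!$ denotes Euler's gamma function at $s+1$. Constants are independent of $\varepsilon$ and $t$, and $X\asymp Y$ means that $X/Y$ lies between two positive constants.

### 2.2 The propagator at weak coupling

Expansions into a resonance and a remainder have a long history [12–14]. We need a version that identifies the remainder and controls its derivatives.

**Lemma 1 (Resonance and tail).** *Let $s>0$ and $0<\eta<\min(s,1)$. There are smooth functions $Z(\varepsilon)=1+O(\varepsilon)$ and $z(\varepsilon)=\Omega-i\Gamma/2$, with $\Omega=\omega_0+O(\varepsilon)$ and $\Gamma=\gamma_0+O(\varepsilon^2)$, such that for small $\varepsilon$*

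$$e^{-i\omega_0t}G(t)=A(t)+\varepsilon b(t),\qquad A(t)=Ze^{-izt}. \tag{3}$$

*On $[0,1]$, $b$ and $\dot b$ are $O(1)$. For $t\ge1$, $b$ is $C^1$ in $(t,\varepsilon)$ and*

$$b=\frac{\beta}{t^{s+1}}\big(1+O(t^{-\eta})\big),\qquad \dot b=-\frac{(s+1)\beta}{t^{s+2}}\big(1+O(t^{-\eta})\big),\qquad \partial_\varepsilon b=O(t^{-s-1}), \tag{4}$$

*where $\beta=\beta_0+O(\varepsilon)$.*

The proof is in Appendix A. In particular, $G$ stays within $O(\varepsilon)$ of the semigroup propagator $e^{-i(z-\omega_0)t}$ at all times.

### 2.3 The crossover

Let $s>0$. For $t\geq2L/\Gamma$ write

$$w=\frac{A}{\varepsilon b}=e^{\,r-i\theta},\qquad \theta=\Omega t-\arg Z+\arg b,$$

with $\arg Z$ near $0$ and $\arg b$ near $-\pi(s+1)/2$. Lemma 1 gives

$$r=L-\tfrac12\Gamma t+(s+1)\log t+O(1), \tag{5}$$

$$\dot r=-\tfrac12\Gamma+\frac{s+1}{t}+O(t^{-1-\eta}),\qquad \dot\theta=\Omega+O(t^{-1-\eta}). \tag{6}$$

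Hence $\dot r=-\frac12\Gamma(1+O(1/L))$ and $\dot\theta=\omega_0+O(\varepsilon)$.

Let $t_0$ be the first time from $2L/\Gamma$ onwards at which $\theta$ is an odd multiple of $\pi$. Then $t_0=2L/\Gamma+O(1)$ and $r(t_0)=(s+1)(L+\log L)+O(1)$. Since $r$ decreases, it vanishes at a unique time $t_*>t_0$. By (5),

$$\tfrac12\Gamma t_*=(s+2)L+(s+1)\log L+O(1). \tag{7}$$

At $t_*$ the resonance and the tail have equal modulus. Their relative phase there defines

$$\Theta(\varepsilon)=\theta(t_*),\qquad \delta(\varepsilon)=\frac1\pi\,{\rm dist}\big(\Theta,\ \pi+2\pi\mathbb Z\big)\in[0,1]. \tag{8}$$

At earlier times we use $v=\varepsilon b/A$, which satisfies

$$|v|+|\dot v|\le C\varepsilon(1+t)^{-s-1}e^{\Gamma t/2}. \tag{9}$$

The right side is log-convex, so on any interval it is largest at an endpoint. It is $O(\varepsilon)$ at $t=0$ and $O(\varepsilon^{1+s})$ at $t_0$. Thus $v$ and $\dot v$ are $O(\varepsilon)$ on $[0,t_0]$.

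## 3 Evaluation of $\mathcal N_{\rm RHP}$

### 3.1 The universal law

**Theorem 1 (RHP measure = $\pi\times$ quality factor).** *Let $J$ have threshold exponent $s>0$. For all sufficiently small $\varepsilon$,*

$$\boxed{\ \mathcal N_{\rm RHP}=\frac{\pi\omega_0}{\gamma_0}\left[1+\frac{s+1}{(s+2)L}+O\!\left(\frac{\log L}{L^2}\right)\right]+\big(2+O(\varepsilon^2)\big)\log\frac1{\delta(\varepsilon)}\ } \tag{10}$$

*If $\delta>0$, every $\Phi_t$ is invertible. If $\delta=0$, invertibility fails exactly at $t_*$, and $\mathcal N_{\rm RHP}=\infty$.*

*Proof.* By (9), $G$ has no zero on $[0,t_0]$. For $t\ge t_0$, $G=0$ means $w=-1$, which requires $t=t_*$ and $\delta=0$. In that case $\log|G|^2$ rises from $-\infty$, so the measure is infinite. From now on assume $\delta>0$.

**(i) Separating the oscillation.** On $[0,t_0]$ we have $\log|G|^2=\log|A|^2+\log|1+v|^2$. The first term decreases, so this interval contributes at most $O(\varepsilon t_0)=O(L)$.

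For $t\ge t_0$ put $x=|r|$. Then $\log|G|^2=M+F$, where

$$M=\log\max\big(|A|^2,|\varepsilon b|^2\big),\qquad F=P(x,\theta):=\log\big(1+2e^{-x}\cos\theta+e^{-2x}\big).$$

By (4), $-\Gamma\le\dot M<0$ almost everywhere.

For $k\ge0$ define $t_k$ and $t_k'$ by $\theta(t_k)=\theta(t_0)+2\pi k$ and $\theta(t_k')=\theta(t_k)+\pi$. Write $x_k=x(t_k)$ and $U_k=[t_k,t_k']$. The sum of the increments of $F$ over these intervals is

$$S=\sum_k\Big[2\log\big(1+e^{-x(t_k')}\big)-2\log\big(1-e^{-x_k}\big)\Big].$$

We have $\partial_\theta P\ge0$ on each $U_k$ and $\partial_\theta P\le0$ elsewhere. Therefore $\max(\dot F,0)$ is at most $\dot F+|\dot x\,\partial_xP|$ on the $U_k$, and at most $|\dot x\,\partial_xP|$ elsewhere. Since $M$ decreases,

$$\mathcal N_{\rm RHP}\le S+R+O(L),\qquad R=\int_{t_0}^\infty|\dot x\,\partial_xP|\,dt. \tag{11}$$

For a lower bound, add the increments of $\log|G|^2$ over those $U_k$ with $x_k\le L$. These intervals have total length $O(L/\Gamma)$, so $M$ loses $O(L)$ on them. The omitted terms of $S$ sum to $O(e^{-L}/\Gamma)=O(1)$. Hence

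$$\mathcal N_{\rm RHP}\ge S-O(L). \tag{12}$$

**(ii) Bounding $R$.** Let $k_*$ be the index for which $\theta(t_k)$ is closest to $\Theta$. By (6) and (8),

$$x_{k_*}\asymp\Gamma\delta,\qquad x_k\ge c\,\Gamma\quad(k\ne k_*). \tag{13}$$

Direct differentiation gives

$$\partial_xP=-1+\frac{1-e^{-2x}}{1+2e^{-x}\cos\theta+e^{-2x}}.$$

For $x\ge1$ this is $O(e^{-x})$, which contributes $O(1)$ to $R$.

The region $x\le1$ meets $O(1/\Gamma)$ of the periods $|\theta-\theta(t_k)|\le\pi$. In such a period put $\tau=|t-t_k|$. The denominator is at least $c(x^2+\tau^2)$, and $|x-x_k|\le\Gamma\tau$. It follows that

$$|\partial_xP|\le1+C\,\frac{x_k+\Gamma\tau}{x_k^2+\tau^2}.$$

The integral of this bound over the period is $O\big(1+\Gamma\log(3/x_k)\big)$. Multiplying by $|\dot x|\le\Gamma$ and summing with (13) gives

$$R=O(1)+O(\varepsilon^2)\log(1/\delta). \tag{14}$$

**(iii) Evaluating $S$.** The functions $2\log(1+e^{-x})$ and $-2\log(1-e^{-x})$ increase before $t_*$ and decrease after it. On each side we may therefore compare their sums with their integrals against $d\theta/2\pi$.

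By (13), the term $-2\log(1-e^{-x_{k_*}})$ equals $2\log(1/\delta)+O(L)$, and every other term is $O(L)$. The integral over any bounded number of periods around $t_*$ is also $O(L)$. Thus

$$S=\frac1\pi\int_{t_0}^\infty\log\coth\frac{|r|}{2}\;\dot\theta\,dt+2\log\frac1\delta+O(L). \tag{15}$$

Now change variable from $t$ to $r$. For $t\ge t_0$ we have $|t^{-1}-t_*^{-1}|\le C\Gamma|r|/L^2$, so (6) gives

$$\frac{\dot\theta}{|\dot r|}=\frac{2\omega_0}{\gamma_0}\left[1+\frac{2(s+1)}{\Gamma t_*}+O\!\left(\frac{1+|r|}{L^2}\right)\right].$$

Since $r(t_0)>L$, extending the range of $r$ to $\mathbb R$ causes a relative error $O(\varepsilon)$. Finally,

$$\int_{\mathbb R}\log\coth\frac{|r|}2\,dr=4\sum_{n\ge0}\frac1{(2n+1)^2}=\frac{\pi^2}2. \tag{16}$$

Inserting this and (7) into (15), and using (11), (12) and (14), proves (10). ∎

The proof also explains the universality. The crossover lasts a time of order $1/\gamma_0$, and each optical period within it contributes an amount of order one. The strength of the tail fixes when the crossover occurs, but to leading order it does not affect the duration.

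### 3.2 Singular couplings

The last term of (10) matters only for very few couplings.

**Theorem 2 (Singular couplings).** *Let $s>0$. The small couplings at which some $\Phi_t$ is noninvertible form a decreasing sequence with*

$$\varepsilon_n\sim\frac{(s+2)\,\omega_0}{2\pi^2J(\omega_0)}\,\frac{\log n}{n}. \tag{17}$$

*There is a set $X$, with Lebesgue measure $|X\cap(0,a)|=O\big(a\,e^{-1/\sqrt a}\big)$, outside which the last term of (10) can be omitted. In particular,*

$$\liminf_{\varepsilon\to0}\gamma_0\,\mathcal N_{\rm RHP}=\lim_{\varepsilon\to0,\ \varepsilon\notin X}\gamma_0\,\mathcal N_{\rm RHP}=\pi\omega_0 .$$

*Proof.* We have $r=\log|Z|-\Gamma t/2-\log\varepsilon-\log|b|$ and $d\Gamma/d\varepsilon=(\Gamma/\varepsilon)(1+O(\varepsilon))$. By (4) and (7), at $t=t_*$,

$$\partial_\varepsilon r=-\frac{\Gamma t_*}{2\varepsilon}\big(1+O(1/L)\big),\qquad \partial_\varepsilon\theta=O(t_*).$$

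The implicit function theorem gives $dt_*/d\varepsilon=-(t_*/\varepsilon)(1+O(1/L))$. Hence

$$\frac{d\Theta}{d\varepsilon}=-\frac{\omega_0t_*}{\varepsilon}\big(1+O(1/L)\big),\qquad \Theta\sim\frac{(s+2)\,\omega_0L}{\pi J(\omega_0)\,\varepsilon}.$$

So $\Theta$ increases strictly to infinity as $\varepsilon$ decreases to zero, and it passes each large odd multiple of $\pi$ once. Solving $\Theta(\varepsilon_n)=2\pi n+O(1)$ gives (17).

Take $X=\{\varepsilon:\delta(\varepsilon)<e^{-1/\sqrt\varepsilon}\}$. On $[a/2,a]$, the derivative $|d\Theta/d\varepsilon|$ varies by a bounded factor, and $\Theta$ covers many periods. The part of this interval where $\delta<e^{-1/\sqrt a}$ therefore has measure $O(ae^{-1/\sqrt a})$. Summing over dyadic intervals proves the bound on $X$.

Outside $X$ we have $\log(1/\delta)\le\varepsilon^{-1/2}$, which is absorbed by the error term in (10). On $X$ the last term of (10) is nonnegative, which gives the lower limit. ∎

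### 3.3 Thresholds with $s\le0$

If $J$ does not vanish at the threshold, there is a bound state at every coupling and Lemma 1 fails at very long times. The expansion is still valid during the crossover.

**Lemma 2 (Tail during the crossover).** *Let $-1<s\le0$. There are $Z$ and $z$ with the properties in Lemma 1 such that, uniformly for $t\asymp L/\varepsilon$,*

$$e^{-i\omega_0t}G(t)=Ze^{-izt}+\varepsilon\beta_0t^{-s-1}\big(1+o(1)\big).$$

The proof is in Appendix B.

**Theorem 3 (Lower bound for every threshold exponent).** *For every $s>-1$,*

$$\liminf_{\varepsilon\to0}\gamma_0\,\mathcal N_{\rm RHP}\ge\pi\omega_0 .$$

*In particular, the dynamics is not CP-divisible at any sufficiently small coupling.*

*Proof.* By Theorem 2 we may assume $s\le0$. Define $w=e^{r-i\theta}$ and the intervals $U_k$ as before, with $b$ replaced by $\beta_0t^{-s-1}$. Equations (5)–(7) remain valid.

Fix $\nu>1$ and consider the times $t\ge t_0$ with $1/\nu\le|r|\le\nu$. These satisfy $t\asymp L/\varepsilon$, and $|1+w|$ is bounded away from zero there. Lemma 2 gives, uniformly,

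$$\log|G|^2=2\log\big|\varepsilon\beta_0t^{-s-1}\big|+2\log|1+w|+o(1).$$

Across each $U_k$ contained in this set, $\log|G|^2$ therefore increases by $2\log\coth(|r(t_k)|/2)+o(1)$. Consecutive values of $r(t_k)$ differ by $(\pi\gamma_0/\omega_0)(1+o(1))$. The increments thus form a Riemann sum, and

$$\liminf_{\varepsilon\to0}\gamma_0\,\mathcal N_{\rm RHP}\ge\frac{2\omega_0}\pi\int_{1/\nu\le|r|\le\nu}\log\coth\frac{|r|}2\,dr .$$

Let $\nu\to\infty$ and apply (16). ∎

For $s\le0$ we do not prove a matching upper bound.

## 4 Evaluation of $\mathcal N_{\rm BLP}$

The BLP measure records absolute changes in $|G|$, so it gives little weight to the crossover. Its size depends on the second-order decay rate $\varepsilon\gamma_2(t)$, where

$$\gamma_2(t)=2\,{\rm Re}\int_0^tf(u)\,du .$$

For $s>0$, $\gamma_2(t)\to2\pi J(\omega_0)>0$ as $t\to\infty$. Hence $K=\int_0^\infty\max(-\gamma_2,0)\,dt$ is finite.

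**Theorem 4 (Information backflow at weak coupling).** *Let $J$ have threshold exponent $s>0$.*

*(a) In all cases, $\mathcal N_{\rm BLP}=K\varepsilon+O(\varepsilon^2+\varepsilon^{1+s})$.*

*(b) If $\gamma_2(t)>0$ for all $t>0$, then*

$$\mathcal N_{\rm BLP}\sim\frac{h(0)\,s!}{\pi s\,\omega_0}\left[\frac1{(s+1)^s}-\frac1{(s+2)^s}\right]\varepsilon\left(\frac{\gamma_0}{2L}\right)^{s}. \tag{18}$$

*In this case, for small $\varepsilon$, antipodal states on the equator of the Bloch sphere are optimal.*

*Proof.* **(i) Intermediate times.** We have $\gamma=\Gamma-2\,{\rm Re}\,[\dot v/(1+v)]$. By (9) and log-convexity,

$$|\dot v|\le C\varepsilon\max(T^{-s-1},\varepsilon^s)\quad\text{on }[T,t_0].$$

So $\gamma>0$ there if $T$ is a large constant and $\varepsilon$ is small. Enlarge $T$ so that also $\gamma_2>0$ on $[T,\infty)$.

For $t\ge t_0$ we have $v=e^{-r+i\theta}$ and $\dot v=(i\omega_0+O(\varepsilon))v$. The rate therefore remains positive until the time $t_1$ at which $r(t_1)=L+C_0$, for a large constant $C_0$. By (5) and (7),

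$$t_1\sim\frac{2(s+1)L}{\gamma_0},\qquad t_*\sim\frac{2(s+2)L}{\gamma_0}. \tag{19}$$

**(ii) Late times.** Since $|G|=|A||1+v|$, almost everywhere on $[t_1,t_*]$

$$\frac{d|G|}{dt}=-\frac\Gamma2|A||1+v|+|A|\,\frac{{\rm Re}\,[(1+\bar v)\dot v]}{|1+v|}.$$

Where $\log L\le r\le L-\log L$, both $|v|$ and $\Gamma/|v|$ are $O(1/L)$. There,

$$\frac{d|G|}{dt}=\varepsilon|b|\,\big(-\omega_0\sin\theta+O(1/L)\big).$$

The rest of $[t_1,t_*]$ has length $O(\Gamma^{-1}\log L)$, and on it $d|G|/dt\le C\varepsilon|b|$.

For $t>t_*$, write $|G|=\varepsilon|b||1+w|$. Since $|b|$ decreases, $d|G|/dt\le\varepsilon|b||\dot w|\le C|A|$. This contributes $O(\varepsilon|b(t_*)|/\Gamma)$.

The last two contributions are small compared with $\varepsilon\int_{t_1}^{t_*}|b|\,dt\asymp\varepsilon|b(t_*)|L/\Gamma$. The positive part of $-\sin\theta$ has mean $1/\pi$, and $|b|$ changes by a relative amount $o(1)$ in each period. The total increase of $|G|$ on $[T,\infty)$ is therefore asymptotic to

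$$\frac{\omega_0}\pi\,\varepsilon|\beta_0|\int_{t_1}^{t_*}t^{-s-1}dt .$$

By (19), this is asymptotic to the right side of (18).

**(iii) Early times and optimization.** On $[0,T]$, equation (1) gives

$$|G|=1+O(\varepsilon),\qquad \gamma(t)=\varepsilon\gamma_2(t)+O(\varepsilon^2t). \tag{20}$$

The function $\varphi$ in (2) has derivative

$$\varphi'(y)=\frac{2\alpha_1y^2+\alpha_2}{\sqrt{\alpha_1y^2+\alpha_2}}\in[0,2]\qquad(0<y\le1).$$

By (20), the contribution of $[0,T]$ to $V[\varphi(|G|)]$ is $\frac12\varphi'(1)K\varepsilon+O(\varepsilon^2)$, uniformly in the initial pair. The maximum $\varphi'(1)=2$ is attained at $\alpha_1=1$. Later times contribute $O(\varepsilon^{1+s})$ by step (ii). This proves (a).

In case (b), $\dot\gamma_2(0)=2f(0)>0$, so $\gamma_2(t)\ge ct$ on $[0,T]$. By (20), $|G|$ does not increase on this interval. All revivals thus occur after $t_1$, where $|G|\le\frac12$.

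We claim that $\varphi'(y)\le1$ for $y\le\frac12$. By homogeneity it suffices to take $\alpha_1+\alpha_2=1$, and the claim becomes

$$\big[1-\alpha_1(1-2y^2)\big]^2\le1-\alpha_1(1-y^2).$$

The left side is convex in $\alpha_1$ and the right side is affine. The inequality holds at $\alpha_1=0$ and $\alpha_1=1$, so it holds between them.

The equatorial pair has $\alpha_2=1$ and $\varphi'\equiv1$. It is therefore optimal, $\mathcal N_{\rm BLP}=V[|G|]$, and step (ii) proves (b). ∎

**Remark.** The polar pair used in [1] is asymptotically optimal when $K>0$, but it is not optimal in case (b). Equatorial optimal pairs for amplitude damping were identified earlier in [15].

## 5 Examples

### 5.1 Ohmic spectral density

Let $J(\omega)=\omega e^{-\omega/\omega_c}$ for $\omega>0$, with $\omega_c\ge\omega_0$. Then

$$\gamma_2(t)=2\int_0^\infty k(y)\sin(yt)\,dy,\qquad k(y)=\frac{J(\omega_0+y)+J(\omega_0-y)}{y}.$$

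For $y\le\omega_0$, put $\xi=y/\omega_c\le1$. Then

$$k=2e^{-\omega_0/\omega_c}\left[\frac{\omega_0}{\omega_c}\frac{\cosh\xi}{\xi}-\sinh\xi\right],$$

which decreases because $\xi\tanh\xi<1$. For $y\ge\omega_0$, $k=(1+\omega_0/y)e^{-(\omega_0+y)/\omega_c}$ also decreases. The integrals over successive half-periods of the sine therefore alternate in sign and shrink, so $\gamma_2(t)>0$.

The second-order master equation is thus CP-divisible. For the exact dynamics, Theorems 1, 2 and 4 give

$$\mathcal N_{\rm RHP}\sim\frac{e^{\omega_0/\omega_c}}{2\varepsilon}\quad(\varepsilon\notin X),\qquad \mathcal N_{\rm BLP}\sim\frac{e^{-\omega_0/\omega_c}\,\varepsilon^2}{6\log(1/\varepsilon)},\qquad \varepsilon_n\sim\frac{3e^{\omega_0/\omega_c}}{2\pi^2}\frac{\log n}n .$$

### 5.2 Lorentzian spectral density

Let $\varepsilon=g^2$ and

$$J_{\rm L}(\omega)=\frac1\pi\frac{\kappa/2}{(\omega-\omega_0)^2+\kappa^2/4}.$$

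On the whole frequency axis, this gives $\mathcal N_{\rm RHP}=0$ whenever $4g<\kappa$ [1].

Restricted to $\omega>0$, the same function has threshold exponent $s=0$. For fixed $\omega_0$ and $\kappa$, Theorem 3 gives

$$\mathcal N_{\rm RHP}\ge(1-o(1))\,\frac{\pi\omega_0\kappa}{4g^2}\qquad(g\to0).$$

This holds however little spectral weight was removed. The damped-oscillator density $J_{\rm L}(\omega)-J_{\rm L}(-\omega)$, $\omega>0$, has $s=1$, so the full law (10) applies to it.

In both examples the divergence comes from times when $|G|$ is of order $\varepsilon(\varepsilon/L)^{s+1}$. It is therefore compatible with the accuracy of the Markov approximation. It shows that the RHP measure can be arbitrarily large for physical dynamics that stay uniformly close to a semigroup.

## Appendix A. Proof of Lemma 1

In the single-excitation sector the model is the Friedrichs model [16]. It gives $e^{-i\omega_0t}G(t)=\int e^{-iEt}d\mu(E)$, where the probability measure $\mu$ satisfies, for ${\rm Im}\,\zeta>0$,

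$$\int\frac{d\mu(E)}{E-\zeta}=\frac1{Q(\zeta)},\qquad Q(\zeta)=\omega_0-\zeta-\varepsilon\Sigma(\zeta),\qquad \Sigma(\zeta)=\int\frac{J(\omega)\,d\omega}{\omega-\zeta}.$$

On the real axis, $Q$ and $\Sigma$ denote boundary values from above.

Fix $\chi\in C_c^\infty(-\omega_0/2,\omega_0/2)$ equal to one near zero. Write $u\in S^a$ if $|u^{(k)}(E)|\le C_kE^{a-k}$ on $(0,\omega_0/2]$ for every $k$. For $a>-1$, $t\ge1$ and every $N$, we use the standard estimates

$$\int_0^\infty\chi u\,e^{-iEt}dE=O(t^{-a-1})\quad(u\in S^a),\qquad \int_0^\infty\chi E^ae^{-iEt}dE=\frac{a!}{(it)^{a+1}}+O(t^{-N}). \tag{A1}$$

The first follows by splitting smoothly at $E=1/t$ and integrating by parts on the outer piece. Its constant is linear in finitely many $C_k$. The second follows from the Fourier transform of $E_+^a$, since removing the smooth part $(1-\chi)E_+^a$ changes that transform by $O(t^{-N})$.

**The self-energy.** A dyadic partition of unity gives

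$$J(\omega)=J_\infty(\omega)+\sum_{j\ge0}2^{-js}J_j(2^j\omega).$$

The $J_j$ form a bounded family in $C_c^\infty([\frac12,2])$, and $J_\infty$ is smooth with all derivatives integrable. The corresponding Cauchy transforms satisfy

$$\Sigma(\zeta)=\Sigma_\infty(\zeta)+\sum_{j\ge0}2^{-js}\Sigma_j(2^j\zeta),\qquad |\Sigma_j^{(k)}(\zeta)|\le C_k(1+|\zeta|)^{-1-k}. \tag{A2}$$

The function $\Sigma_\infty$ and all its derivatives are bounded on the closed upper half-plane. For every $s>-1$, it follows that $\Sigma$ is smooth with bounded derivatives away from zero.

For $s>0$, the series converges uniformly. Moreover $\sum_j2^{-js}\min(1,2^jE)\le CE^\eta$. Hence $\Sigma$ is bounded and continuous, and $\Sigma-\Sigma(0)\in S^\eta$.

A real zero of $Q$ would lie within $O(\varepsilon)$ of $\omega_0$. There ${\rm Im}\,Q=-\pi\varepsilon J<0$, so no such zero exists for small $\varepsilon$. Thus $\mu$ has the density

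$$p=\frac1\pi\,{\rm Im}\frac1Q=\frac{\varepsilon J}{|Q|^2}.$$

**The resonance.** We use the simplest case of the Malgrange division theorem [17, Thm 7.5.6]. Suppose a smooth complex function $Q(E,\varepsilon)$ vanishes at $(\omega_0,0)$ and $\partial_EQ\ne0$ there. Then, near that point, every smooth function is a smooth multiple of $Q$ plus a smooth function of $\varepsilon$ alone.

Applying this twice gives

$$E=qQ+z(\varepsilon),\qquad q=q_1Q-Z(\varepsilon).$$

At $\varepsilon=0$ we have $Q=\omega_0-E$. Therefore $z(0)=\omega_0$, $q(E,0)=-1$, $Z(0)=1$ and $q_1(E,0)=0$. Differentiating the first identity in $\varepsilon$ at $(\omega_0,0)$ gives $z'(0)=-\Sigma(\omega_0)$. Since ${\rm Im}\,\Sigma(\omega_0)=\pi J(\omega_0)$, this proves the claims about $\Omega$ and $\Gamma$. The two identities also give, near $\omega_0$,

$$\frac1Q=\frac Z{z-E}+\frac{q_1}q. \tag{A3}$$

On the whole real line define

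$$\ell(E)=\frac1\pi\,{\rm Im}\frac Z{z-E},\qquad m=\frac{(1-\chi)p-\ell}{\varepsilon},$$

so that $p=\ell+\chi p+\varepsilon m$. By residues, the Fourier transform of $\ell$ is $Ze^{-izt}$ for $t>0$.

The function $m$ is smooth in $(E,\varepsilon)$ up to $\varepsilon=0$. Near $\omega_0$ this follows from (A3) and $q_1(E,0)=0$. Elsewhere, $(1-\chi)p$ and $\ell$ are both smooth and vanish at $\varepsilon=0$.

For $k\ge2$, the $k$th $E$-derivatives of $m$, $Em$ and $\partial_\varepsilon m$ are integrable, uniformly in $\varepsilon$. For the $\ell$ term this is explicit. For the other term it follows from Definition 1 and $|Q|\ge c|E|$ at large $|E|$. Integrating by parts, the Fourier transform of $m$ and its first derivatives in $t$ and $\varepsilon$ are continuous and $O(t^{-N})$ for $t\ge1$.

**The threshold.** Uniformly in small $\varepsilon$,

$$\frac J{|Q|^2}-\frac{h(0)E^s}{Q(0)^2}\in S^{s+\eta},\qquad \partial_\varepsilon\frac J{|Q|^2}\in S^s,\qquad Q(0)=\omega_0+O(\varepsilon).$$

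Apply (A1) to $\chi p/\varepsilon$, to its product with $-iE$, and to its $\varepsilon$-derivative. This proves (4), with $\beta=\beta_0\,\omega_0^2/Q(0)^2$.

Finally, on $[0,1]$ both $G$ and $Ze^{-i(z-\omega_0)t}$ equal $1+O(\varepsilon)$ and have derivative $O(\varepsilon)$. Hence $b$ and $\dot b$ are $O(1)$ there. ∎

## Appendix B. Proof of Lemma 2

Choose $\sigma\in(|s|,1)$ and $a\in(1,1/\sigma)$, and put $\varrho=\varepsilon^a$. The series (A2) now gives $|\Sigma(\zeta)|\le C(1+|\zeta|^{-\sigma})$ and $\Sigma\in S^{-\sigma}$. Thus

$$|\varepsilon\Sigma(\zeta)|\le C\varepsilon^{1-a\sigma}\to0\qquad(|\zeta|\ge\varrho).$$

As in Appendix A, $\mu$ has density $p$ outside $[-\varrho,\varrho]$. The treatment of $\ell$ and $m$ is unchanged, because it involves $\Sigma$ only away from zero. It remains to find the Fourier transform of $\chi\mu$.

Since ${\rm Im}\,\Sigma(i\varrho)=O(\varrho^s)$ and $|Q(i\varrho)|\ge\omega_0/2$, the Poisson integral bounds the mass near the threshold:

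$$\mu([-3\varrho,3\varrho])\le10\varrho\;{\rm Im}\frac1{Q(i\varrho)}=O\big(\varrho^2+\varepsilon\varrho^{1+s}\big).$$

Let $\psi(E)=\psi_0(E/\varrho)$, where $0\le\psi_0\le1$ is smooth, vanishes on $[-2,2]$ and equals one outside $[-3,3]$. For $E>0$ write

$$\psi\,\frac J{|Q|^2}=\psi\,\frac{h(0)E^s}{\omega_0^2}+\psi\left[\frac J{(\omega_0-E)^2}-\frac{h(0)E^s}{\omega_0^2}\right]+\psi J\left[\frac1{|Q|^2}-\frac1{(\omega_0-E)^2}\right].$$

The second term lies in $S^{s+1}$ uniformly in $\varepsilon$. The third lies in $S^s$ with constants $O(\varepsilon^{1-a\sigma})$. Removing $\psi$ from the first changes its integral against $\chi e^{-iEt}$ by $O(\varrho^{1+s})$. By (A1),

$$\frac1\varepsilon\int\chi\,e^{-iEt}d\mu=\beta_0t^{-s-1}+O\!\left(\frac{\varrho^2}\varepsilon+\varrho^{1+s}+t^{-s-2}+\varepsilon^{1-a\sigma}t^{-s-1}\right).$$

For $t\asymp L/\varepsilon$, the choice $a>1$ gives $\varrho t\to0$ and $\varrho^2t/\varepsilon\to0$. Since $-1<s\le0$, every error term is $o(t^{-s-1})$. ∎
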